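\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\numberwithin{equation}{section}

\def\per{\mathrm{Per}}
\def\id{\mathrm{id}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Wandering domains near heterodimensional cycles]
{An elementary construction of wandering domains near heterodimensional cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kiriki, Nakano and Soma stated that a three-dimensional diffeomorphism with a heterodimensional cycle between two saddles with non-real eigenvalues is a $C^1$ limit of diffeomorphisms with contracting non-trivial wandering domains. We give a short proof under the assumption that one of the two saddles does not expand volume, and we show by a counterexample that the statement is false without this assumption. The proof uses no tangencies and no bifurcation theory. It rests on the observation that, for a periodic orbit following the cycle, the rotation angle at one saddle controls the trace of the derivative, and the angle at the other controls the trace of its inverse.
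\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This paper concerns the creation of wandering domains by small perturbations of a diffeomorphism. Let $f$ be a $C^1$ diffeomorphism of a Riemannian manifold $M$. For $D\subset M$, write $\omega(D,f)=\bigcup_{x\in D}\omega(x,f)$. A non-empty connected open set $D$ is a \emph{non-trivial wandering domain} if
\begin{itemize}
\item the sets $D, f(D), f^2(D),\dots$ are pairwise disjoint;
\item $\omega(D,f)$ is not a single periodic orbit.
\end{itemize}
It is \emph{contracting} if $\operatorname{diam} f^n(D)\to0$ as $n\to\infty$. The classical examples are the gaps of the circle diffeomorphisms of Bohl \cite{Bo16} and Denjoy \cite{D32}. On surfaces, such domains were obtained from homoclinic tangencies by Colli and Vargas \cite{CV01}, and for a dense subset of every Newhouse open set by Kiriki and Soma \cite{KS17}.

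Two hyperbolic periodic saddles $P$ and $Q$ form a \emph{heterodimensional cycle} if their unstable manifolds have different dimensions and both $W^u(P)\cap W^s(Q)$ and $W^u(Q)\cap W^s(P)$ are non-empty. Here the invariant manifolds are those of the whole orbits, and no transversality is required. By the eigenvalues of $P$ we mean those of the \emph{return derivative} $Df^{\per(P)}(P)$, and we set
$$J(P)=\bigl|\det Df^{\per(P)}(P)\bigr|.$$

\begin{question}
Suppose that $\dim M=3$ and that $f$ has a heterodimensional cycle whose two saddles both have non-real eigenvalues. Can an arbitrarily small $C^1$ perturbation of $f$ create a contracting non-trivial wandering domain?
\end{question}

The main theorem of Kiriki, Nakano and Soma \cite[Theorem 1.1]{KNS17} asserts that it always can, with a nonhyperbolic transitive Cantor set without periodic points as the limit set. Their argument starts from a theorem of Bonatti and D\'{\i}az \cite{BD08} and passes through three successive kinds of tangencies. It then obtains an invariant circle from Tatjer's work on Bogdanov--Takens bifurcations \cite{Tj01}, and ends with a Denjoy construction. However, Tatjer's theorem requires a dissipative saddle, and this hypothesis is missing from \cite[Lemma 3.2]{KNS17}. Barrientos \cite[Theorems A and C]{B22} pointed out that the proof has a gap. He answered the question affirmatively when one of the saddles is dissipative ($J<1$) but not sectionally dissipative. His proof goes through Newhouse domains and \cite{KS17}. It yields domains with historic behavior, a property which we do not pursue.

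We prove the entire conclusion of \cite[Theorem 1.1]{KNS17} directly, under a weaker assumption than that of \cite{B22}.

\begin{theorem}\label{thm1}
Let $f$ be a $C^1$ diffeomorphism of a three-dimensional manifold with a heterodimensional cycle between periodic saddles $P$ and $Q$, each of which has non-real eigenvalues. Suppose that
\begin{equation}\label{eq:J}
\min\{J(P),J(Q)\}\le 1.
\end{equation}
Then every $C^1$ neighborhood of $f$ contains a diffeomorphism $g$ with a contracting non-trivial wandering domain $D$ such that $\omega(D,g)$ is a Cantor set which is transitive (indeed minimal), is not hyperbolic, and contains no periodic point.
\end{theorem}

The statement printed in \cite{KNS17} is Theorem \ref{thm1} without \eqref{eq:J}. We do not prove that statement, because it is false.

\begin{theorem}\label{thm2}
Let $A$ and $B$ be real hyperbolic $3\times3$ matrices with non-real eigenvalues, whose unstable spaces have dimensions $2$ and $1$ respectively. Suppose that $\det A>1$ and $\det B>1$. Then there is a $C^\infty$ diffeomorphism $f$ of $\mathbb{S}^3=\R^3\cup\{\infty\}$ such that
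\begin{itemize}
\item $f$ has a heterodimensional cycle between fixed points $P,Q\in\R^3$ with $Df(P)=A$ and $Df(Q)=B$;
\item no diffeomorphism sufficiently $C^1$-close to $f$ has a contracting non-trivial wandering domain.
\end{itemize}
\end{theorem}

Thus \eqref{eq:J} is the weakest condition on the moduli of the eigenvalues under which Theorem \ref{thm1} can hold. We know of no earlier counterexample.

The proof of Theorem \ref{thm1} has two steps.
\begin{description}
\item[step 1] Close the cycle into a periodic orbit, and adjust two rotation angles so that the return derivative is the product of an irrational rotation of a plane and a contraction of a line.
\item[step 2] Insert a thickened Denjoy map in a small neighborhood of that orbit.
\end{description}

Several ingredients have precedents. Cycles of this kind were used by Bonatti and D\'{\i}az \cite{BD99} to produce sinks and sources. Our closing lemma is an elementary instance of the method of transitions of \cite{BDP03,BD08}. Arguments of non-real eigenvalues serve as bifurcation parameters in the work of Gonchenko, Shilnikov and Turaev \cite{GST08}, and, for cycles between two saddle-foci, in that of D\'{\i}az and P\'erez \cite{DP}. The idea of thickening a Denjoy map along an attracting circle is taken from \cite[\S4]{KNS17}. The simplification comes from Lemma \ref{lem:trace}, which replaces the tangencies and their unfoldings by two trace equations, and from inserting the circle by hand in place of a Hopf bifurcation. The only substantial results quoted in the proof are the Hartman--Grobman theorem, the Poincar\'e--Miranda theorem and Denjoy's example.

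\subsection{Outline of the paper}
Let $\mathscr{A}$ be the class of diffeomorphisms in the Question, and let $\mathscr{A}_0$ consist of those whose cycle can be chosen to satisfy \eqref{eq:J}. Let $\mathscr{Z}$ be the class of diffeomorphisms having a domain as in Theorem \ref{thm1}. We need one intermediate class $\mathscr{B}$, and prove in Sections \ref{sec2} and \ref{sec3} respectively that
$$\mathscr{A}_0\subset\overline{\mathscr{B}},\qquad \mathscr{B}\subset\overline{\mathscr{Z}},$$
where the bar denotes the $C^1$ closure. All perturbations take place in a fixed compact set, so $M$ need not be compact. Section \ref{sec4} proves Theorem \ref{thm2} and can be read independently.

Passing from $f$ to $f^{-1}$ replaces $J$ by $1/J$. Hence Theorem \ref{thm1} has the following consequence, in which nothing is assumed about volume.

\begin{corollary}
For every $f\in\mathscr{A}$, at least one of $f$ and $f^{-1}$ belongs to $\overline{\mathscr{Z}}$.
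\end{corollary}

\section{Neutral periodic points near cycles}\label{sec2}
Let $\mathscr{B}$ be the class of $C^1$ diffeomorphisms of $M$ having a periodic point with eigenvalues
\begin{equation}\label{eq:B}
e^{i\theta},\ e^{-i\theta},\ \gamma,\qquad\text{where }\ \theta/2\pi\notin\mathbb{Q},\quad 0<|\gamma|<1.
\end{equation}
This section carries out step 1.

\begin{proposition}\label{prop:neutral}
$\mathscr{A}_0\subset\overline{\mathscr{B}}$.
\end{proposition}

Fix $f\in\mathscr{A}_0$. Name the saddles so that $\dim W^u(P)=2$, and let $p$ and $q$ be the periods of $P$ and $Q$. Write $R_\alpha$ for the rotation of $\R^2$ through the angle $\alpha$. In suitable disjoint smooth coordinate balls centered at $P$ and $Q$,
\begin{equation}\label{eq:AB}
\begin{aligned}
A&:=Df^p(P)=\diag(aR_\alpha,\lambda),&\qquad &0<|\lambda|<1<a,\\
B&:=Df^q(Q)=\diag(bR_\beta,\mu),& &0<b<1<|\mu|.
\end{aligned}
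\end{equation}
Derivatives in this section are written as matrices in these coordinates.

Our perturbations all come from one formula. Let $\chi$ be a smooth compactly supported function on $\R^3$. If a map $u$ is sufficiently $C^1$-close to the identity on the support of $\chi$, then
\begin{equation}\label{eq:cut}
H=\id+\chi\cdot(u-\id)
\end{equation}
is a diffeomorphism of $\R^3$, and $H\to\id$ in the $C^1$ topology as $u\to\id$. For $0<\rho\le1$, the rescaled map $H_\rho(v)=\rho H(v/\rho)$ is at least as $C^1$-close to the identity as $H$. Taking for $u$ a translation or a linear map, we obtain two familiar facts. The second is a form of Franks' lemma \cite{F71}.
\begin{enumerate}
\renewcommand{\theenumi}{P\arabic{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\item\label{P1} If two points tend to the center of a fixed ball, one can be sent to the other by a diffeomorphism which is supported in the ball and tends to the identity in the $C^1$ topology.
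\item\label{P2} For every $C^1$ neighborhood $\mathcal U$ of $f$, there are $\varepsilon>0$ and a neighborhood $\mathcal V$ of $f$ with the following property. Given $f_1\in\mathcal V$, finitely many distinct points $v_i$ in the coordinate balls, and matrices $E_i$ with $\|E_i-\id\|<\varepsilon$, there is a diffeomorphism $H$, supported arbitrarily near these points, such that $H(v_i)=v_i$, $DH(v_i)=E_i$ and $f_1\circ H\in\mathcal U$.
\end{enumerate}

The first lemma reduces the proposition to a problem about matrices.

\begin{lemma}\label{lem:close}
Let $\mathcal U$ be a $C^1$ neighborhood of $f$. There are non-empty open sets $\mathcal N_A\ni A$, $\mathcal N_B\ni B$, $\mathcal N_S$ and $\mathcal N_T$ in $GL(3,\R)$ such that the following holds for all sufficiently large $n$ and $m$. For any
$$(A',B',S,T)\in\mathcal N_A\times\mathcal N_B\times\mathcal N_S\times\mathcal N_T,$$
some $g\in\mathcal U$ has a periodic point with return derivative $T(B')^mS(A')^n$.
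\end{lemma}

\begin{proof}
Take $\varepsilon$ and $\mathcal V$ from (\ref{P2}). Call an open set of invertible matrices \emph{small} if $\|X^{-1}X'-\id\|<\varepsilon$ for any two of its elements $X,X'$. Let $\mathcal N_A$ and $\mathcal N_B$ be small neighborhoods of $A$ and $B$.

By the Hartman--Grobman theorem \cite[\S6.3]{KH95}, there are continuous coordinates near $P$ in which $f^p$ is the linear map $A$. In these coordinates let $U_P$ be the product of a round unstable disk and a stable interval, both centered at $0$. Shrink it so that $Df^p\in\mathcal N_A$ on $U_P$. Define $U_Q$ in the same way, with a stable disk and an unstable interval. The cycle provides integers $s,t\ge1$ and points
\begin{itemize}
\item $x$ in the unstable disk of $U_P$, with $x'=f^s(x)$ in the stable disk of $U_Q$;
\item $y$ in the unstable interval of $U_Q$, with $y'=f^t(y)$ in the stable interval of $U_P$.
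\end{itemize}
Let $\mathcal N_S$ and $\mathcal N_T$ be small neighborhoods of $Df^s(x)$ and $Df^t(y)$. The union $\Lambda$ of the orbits of $P,Q,x,y$ is compact, and $x',y'$ are isolated in it. Fix disjoint closed balls centered at $x'$ and $y'$ which miss the compact set $\Lambda\setminus\{x',y'\}$.

In the continuous coordinates, put
\begin{align*}
z_j&=A^jy'+A^{j-n}x\in U_P\qquad(0\le j\le n),\\
w_j&=B^jx'+B^{j-m}y\in U_Q\qquad(0\le j\le m).
\end{align*}
Then $f^p(z_j)=z_{j+1}$ for $j<n$, and $f^q(w_j)=w_{j+1}$ for $j<m$. As $n,m\to\infty$,
$$z_0\to y',\qquad f^s(z_n)\to x',\qquad w_0\to x',\qquad f^t(w_m)\to y'.$$
Moreover, the second term of $z_j$ tends to $0$ uniformly for $j\le n/2$, and the first does so for $j\ge n/2$. Thus the $f$-orbit segment from $z_0$ to $f^s(z_n)$ follows first the forward orbit of $y'$ and then the backward orbit of $x'$, with an error tending uniformly to $0$. For large $n$, all its points except the two endpoints are therefore close to $\Lambda\setminus\{x',y'\}$, and so lie outside the two balls. The same is true of the segment from $w_0$ to $f^t(w_m)$.

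By (\ref{P1}), for large $n,m$ there is a diffeomorphism $H_1$, supported in the two balls, such that $H_1(f^s(z_n))=w_0$, $H_1(f^t(w_m))=z_0$ and $f_1:=H_1\circ f\in\mathcal V$. The two segments join into a periodic orbit of $f_1$. Its least period is $N=np+s+mq+t$, since it visits the ball about $y'$ only once in that time. By the chain rule,
$$Df_1^N(z_0)=T_0\,B_{m-1}\cdots B_0\,S_0\,A_{n-1}\cdots A_0,$$
where $A_j=Df^p(z_j)\in\mathcal N_A$, $B_j=Df^q(w_j)\in\mathcal N_B$ and, for large $n,m$,
$$S_0=D(H_1\circ f^s)(z_n)\in\mathcal N_S,\qquad T_0=D(H_1\circ f^t)(w_m)\in\mathcal N_T.$$
Apply (\ref{P2}) with the matrices $A_j^{-1}A'$ at $z_j$ $(j<n)$, $S_0^{-1}S$ at $z_n$, $B_j^{-1}B'$ at $w_j$ $(j<m)$ and $T_0^{-1}T$ at $w_m$, choosing the support disjoint from the rest of the orbit. The orbit is unchanged, and its return derivative becomes $T(B')^mS(A')^n$.
\end{proof}

The second lemma solves the matrix problem.

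\begin{lemma}\label{lem:trace}
Suppose that $0<|\lambda|<1<a$, $0<b<1<|\mu|$ and $\min\{a^2|\lambda|,b^2|\mu|\}<1$. Let $S,T\in GL(3,\R)$ be such that $S^{\pm1}$ and $T^{\pm1}$ have no zero entry, and let $\theta\in\R$. Then there are integers $n,m$, both arbitrarily large, and angles $\varphi,\psi$ such that
$$L=T\,\diag(b^mR_\psi,\mu^m)\,S\,\diag(a^nR_\varphi,\lambda^n)$$
has eigenvalues $e^{i\theta},e^{-i\theta},\gamma$ with $0<|\gamma|<1$.
\end{lemma}

\begin{proof}
Put $J_1=a^2|\lambda|$ and $J_2=b^2|\mu|$. There are positive integers $n_0,m_0$ with
$$|\lambda|^{n_0}b^{m_0}<J_1^{n_0}J_2^{m_0}<1.$$
Indeed, if $J_1<1$, take $m_0=1$ and $n_0$ large, using $|\lambda|<J_1$. Otherwise $J_2<1\le J_1$, so that $|\lambda|b^\tau<1=J_1J_2^\tau$ for some $\tau\ge0$, and we take $m_0/n_0$ slightly larger than $\tau$.

Let $(n,m)=(kn_0,km_0)$. The number $\gamma:=\det L$ does not depend on $\varphi,\psi$, and $|\gamma|=|\det(TS)|J_1^nJ_2^m$. Hence
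\begin{equation}\label{eq:gamma}
\gamma\to0\quad\text{and}\quad\lambda^nb^m/\gamma\to0\qquad\text{as }k\to\infty.
\end{equation}
The characteristic polynomial of $L$ is $\xi^3-(\tr L)\xi^2+\gamma(\tr L^{-1})\xi-\gamma$. It equals $(\xi^2-2\xi\cos\theta+1)(\xi-\gamma)$ exactly when both of the functions
\begin{align*}
\Phi_k(\varphi,\psi)&=a^{-n}\mu^{-m}\,(\tr L-2\cos\theta-\gamma),\\
\Psi_k(\varphi,\psi)&=\lambda^nb^m\,(\tr L^{-1}-2\cos\theta-\gamma^{-1})
\end{align*}
vanish. So it suffices to find a common zero for every large $k$. We have
\begin{align*}
a^{-n}\mu^{-m}L&=T\,\diag\bigl((b/\mu)^mR_\psi,1\bigr)\,S\,\diag\bigl(R_\varphi,(\lambda/a)^n\bigr),\\
\lambda^nb^mL^{-1}&=\diag\bigl((\lambda/a)^nR_{-\varphi},1\bigr)\,S^{-1}\diag\bigl(R_{-\psi},(b/\mu)^m\bigr)\,T^{-1}.
\end{align*}
Taking traces and using \eqref{eq:gamma}, we see that $\Phi_k$ and $\Psi_k$ converge uniformly to the $(3,3)$ entries
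$$\Phi(\varphi)=\bigl[S\diag(R_\varphi,0)\,T\bigr]_{33},\qquad
\Psi(\psi)=\bigl[S^{-1}\diag(R_{-\psi},0)\,T^{-1}\bigr]_{33}.$$
Each limit depends on one angle only. By the assumption on $S$ and $T$, it is the inner product of a fixed non-zero plane vector with a rotating non-zero plane vector. Hence there are $\varphi_0,\psi_0$ with
$$\Phi(\varphi_0)<0<\Phi(\varphi_0+\pi),\qquad\Psi(\psi_0)<0<\Psi(\psi_0+\pi).$$
For large $k$, the function $\Phi_k$ is therefore negative on the left side and positive on the right side of the square $[\varphi_0,\varphi_0+\pi]\times[\psi_0,\psi_0+\pi]$, while $\Psi_k$ is negative on the bottom and positive on the top. The Poincar\'e--Miranda theorem \cite{Ku97} says that two continuous functions with these signs have a common zero in the square.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:neutral}]
Given $\mathcal U$, take the open sets of Lemma \ref{lem:close}. Choose $S\in\mathcal N_S$ and $T\in\mathcal N_T$ so that $S^{\pm1},T^{\pm1}$ have no zero entry, which is a dense condition. Choose $c<1$ so close to $1$ that $cA\in\mathcal N_A$, $cB\in\mathcal N_B$, $ca>1$ and $c|\mu|>1$.

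By \eqref{eq:J} and \eqref{eq:AB}, Lemma \ref{lem:trace} applies to the numbers $ca,c\lambda,cb,c\mu$. Apply it with $\theta/2\pi$ irrational, obtaining $n,m,\varphi,\psi$. Pick $\alpha',\beta'$ with
$$|\alpha'-\alpha|\le\pi/n,\quad|\beta'-\beta|\le\pi/m,\qquad n\alpha'\equiv\varphi,\quad m\beta'\equiv\psi\pmod{2\pi}.$$
Since $n$ and $m$ can be taken arbitrarily large, we may assume that
$$A'=c\diag(aR_{\alpha'},\lambda)\in\mathcal N_A,\qquad B'=c\diag(bR_{\beta'},\mu)\in\mathcal N_B.$$
The matrix $T(B')^mS(A')^n$ has eigenvalues as in \eqref{eq:B}, so Lemma \ref{lem:close} gives an element of $\mathcal U\cap\mathscr{B}$.
\end{proof}

\section{Construction of wandering domains}\label{sec3}
We now carry out step 2.

\begin{proposition}\label{prop:wander}
$\mathscr{B}\subset\overline{\mathscr{Z}}$.
\end{proposition}

We use Denjoy's example \cite{D32} in the following form; see \cite[Chapter X]{Her79} and \cite[\S12.2]{KH95}.

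\begin{lemma}[Denjoy]\label{lem:denjoy}
Let $\theta/2\pi$ be irrational. Arbitrarily $C^1$-close to the rotation $\vartheta\mapsto\vartheta+\theta$ of $\R/2\pi\mathbb Z$, there is a $C^1$ diffeomorphism $h$ with the following properties:
\begin{itemize}
\item there are pairwise disjoint open arcs $I_j$ $(j\in\mathbb Z)$ with $h(I_j)=I_{j+1}$;
\item the complement $K$ of their union is a minimal Cantor set, it is the $\omega$-limit set of every point, and $h'=1$ on $K$.
\end{itemize}
\end{lemma}

We recall why the classical construction can be made close to the rotation. It replaces the points $j\theta$ by arcs $I_j$, whose lengths $\ell_j$ we take proportional to $1/(j^2+k^2)$ with sum $2\pi$. One sets $h'=1$ off these arcs, and $h'=1+6(\ell_{j+1}/\ell_j-1)\sigma(1-\sigma)$ at the point of $I_j$ with relative position $\sigma\in(0,1)$. Since $|\ell_{j+1}/\ell_j-1|\le2/k$, we have $|h'-1|\le3/k$. Since $h$ has the same rotation number as the rotation by $\theta$, the two maps agree at some point. Thus $h$ tends to the rotation in the $C^1$ topology as $k\to\infty$.

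\begin{proof}[Proof of Proposition \ref{prop:wander}]
Let $f\in\mathscr{B}$, and let $N$ be the least period of a point satisfying \eqref{eq:B}. In a suitable chart centered at this point, $F=f^N$ has derivative $L=\diag(R_\theta,\gamma)$ at $0$. As $\rho\to0$, the maps $F_\rho(v)=F(\rho v)/\rho$ and their inverses converge to $L$ and $L^{-1}$, in the $C^1$ topology on compact sets.

In cylindrical coordinates $(r,\vartheta,z)$, consider the solid tori
$$W=\{|r-1|\le\tfrac12,\ |z|\le\tfrac12\},\qquad W_0=\{|r-1|<\tfrac14,\ |z|<\tfrac14\},$$
and fix a smooth function $\chi$ supported in $W$ and equal to $1$ on $W_0$. For $0<\kappa<1$ and $h$ as in Lemma \ref{lem:denjoy}, define
$$G(r,\vartheta,z)=\bigl(1+\kappa(r-1),\ h(\vartheta),\ \gamma z\bigr).$$
Note that $G(W_0)\subset W_0$. As $\rho\to0$, $\kappa\to1$ and $h$ tends to the rotation, the map $u=F_\rho^{-1}\circ G$ tends to the identity in the $C^1$ topology on $W$. Define $H$ by \eqref{eq:cut}, and extend $H_\rho$ to $M$ by the identity. Then $g=f\circ H_\rho$ is a diffeomorphism, as $C^1$-close to $f$ as we wish.

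For small $\rho$, the sets $f^i(\rho W)$, $0\le i<N$, are pairwise disjoint. The map $H_\rho$ is the identity outside $\rho W$ and hence preserves $\rho W$. It follows that $g^i=f^i\circ H_\rho$ on $\rho W$ for $1\le i\le N$. In particular,
\begin{equation}\label{eq:return}
g^N(\rho v)=\rho\,G(v)\qquad(v\in W_0).
\end{equation}
Let $D=\rho\,\{(r,\vartheta,z)\in W_0:\vartheta\in I_0\}$, a connected open set. By \eqref{eq:return},
$$g^{jN}(D)=\rho\,\bigl\{|r-1|<\kappa^j/4,\ \vartheta\in I_j,\ |z|<|\gamma|^j/4\bigr\}\qquad(j\ge0).$$
These sets are pairwise disjoint and their diameters tend to $0$. For each $0\le i<N$, the same holds for their images under $g^i$, which lie in $f^i(\rho W)$. Hence all forward iterates of $D$ are pairwise disjoint, and their diameters tend to $0$.

Put $\hat K=\rho\,\{r=1,\ \vartheta\in K,\ z=0\}$. Every point of $D$ has $\omega$-limit set $\hat K$ under $g^N$, so $\omega(D,g)$ is the disjoint union of the sets $g^i(\hat K)$, $0\le i<N$. This is a minimal Cantor set for $g$. In particular, it is transitive and contains no periodic point. Finally, since $h'=1$ on $K$, the vector $\partial/\partial\vartheta$ at a point of $\hat K$ has bounded forward and backward iterates under $Dg$. No non-zero vector over a hyperbolic set has this property. Therefore $g\in\mathscr{Z}$.
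\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Propositions \ref{prop:neutral} and \ref{prop:wander} give $\mathscr{A}_0\subset\overline{\mathscr{B}}\subset\overline{\mathscr{Z}}$.
\end{proof}

\section{Volume-expanding cycles}\label{sec4}
To prove Theorem \ref{thm2}, we place a cycle in a ball where volume is expanded and whose complement is attracted to a sink. The cycle is built with the following well-known fact (cf.\ \cite{Bt69}), in which the diffeomorphism need not be close to the identity.

\begin{lemma}\label{lem:move}
Let $u_1,u_2,v_1,v_2$ be distinct points of a connected open set $\Omega\subset\R^3$, and let $E_1,E_2\in SL(3,\R)$. There is a $C^\infty$ diffeomorphism $H$, compactly supported in $\Omega$, such that $\det DH\equiv1$, $H(u_i)=v_i$ and $DH(u_i)=E_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
Consider the group of $C^\infty$ diffeomorphisms with Jacobian $1$ and compact support in $\Omega$. A divergence-free vector field on $\R^3$ has the form $\operatorname{curl}Y$. Replacing it by $\operatorname{curl}(\chi Y)$ for a bump function $\chi$, we leave it unchanged near a given point of $\Omega$ and obtain a flow in the group. Constant fields show that the orbits of the group in $\Omega$ are open, so the group is transitive on $\Omega$. Traceless linear fields centered at a point show that every element of $SL(3,\R)$ is the derivative of a group element fixing that point, because exponentials generate $SL(3,\R)$.

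This proves the assertion for a single triple $(u_i,v_i,E_i)$. Apply it to the first triple in $\Omega\setminus\{u_2,v_2\}$ and to the second in $\Omega\setminus\{u_1,v_1\}$, and compose.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We construct the saddles, connect them, and then examine nearby diffeomorphisms.
\smallskip

\noindent\textbf{Step 1.}
Choose a smooth function $\eta$ on $[0,\infty)$ such that $\eta'>1$ everywhere, $\eta(s)=8s$ for small and for large $s$, and $\eta'$ takes the values $\det A$ and $\det B$ on $(0,\infty)$. The radial diffeomorphism
$$f_0(v)=\eta(|v|^3)^{1/3}\,v/|v|,\qquad f_0(0)=0,$$
of $\R^3$ has Jacobian $\eta'(|v|^3)>1$, and equals $2v$ for small and for large $|v|$. (For instance, if $A=\diag(4R_{\pi/2},\frac12)$ and $B=\diag(\frac12R_{\pi/2},32)$, one can take $f_0(v)=2v$.)

Pick non-zero points $P,Q$, on different rays from $0$, at which the Jacobian equals $\det A$ and $\det B$ respectively. The points $P,Q,f_0(P),f_0(Q)$ are distinct. Lemma \ref{lem:move} gives a diffeomorphism $H_1$ which sends $f_0(P)$ to $P$ with derivative $A\,Df_0(P)^{-1}$, and $f_0(Q)$ to $Q$ with derivative $B\,Df_0(Q)^{-1}$. Then $f_1=H_1\circ f_0$ fixes $P$ and $Q$, with derivatives $A$ and $B$.
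\smallskip

\noindent\textbf{Step 2.}
The invariant manifolds of these saddles of $f_1$ are uncountable, so we can choose
$$u_1\in W^u(P),\quad v_1\in W^s(Q),\quad u_2\in W^u(Q),\quad v_2\in W^s(P)$$
on four distinct non-periodic orbits. The set
$$Z=\{P,Q\}\cup\{f_1^{-j}(u_i),\ f_1^{j}(v_i):\ j\ge1,\ i=1,2\}$$
is compact and countable. Hence $\Omega=\R^3\setminus Z$ is open and connected, and it contains the four chosen points. Take $H_2$ from Lemma \ref{lem:move} for these data, with $E_1=E_2=\id$, and put $f=H_2\circ f_1$. Since $H_2$ is the identity near $Z$, we have $f=f_1$ near $P$ and $Q$, and
$$\dots,\ f_1^{-2}(u_i),\ f_1^{-1}(u_i),\ v_i,\ f_1(v_i),\ f_1^2(v_i),\ \dots$$
is an $f$-orbit for $i=1,2$. These two orbits form the required cycle.
\smallskip

\noindent\textbf{Step 3.}
There is $r_0>0$ such that $f(v)=2v$ for $|v|\ge r_0$. Thus $f$ extends to a $C^\infty$ diffeomorphism of $\mathbb S^3$: on the closed ball $V=\{|v|\ge r_0\}\cup\{\infty\}$, it reads $w\mapsto w/2$ in the coordinate $w=v/|v|^2$. Since $H_1$ and $H_2$ have Jacobian $1$, there is $\sigma>1$ such that $\det Df>\sigma$ on the compact ball $C=\{|v|\le r_0\}$.

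Let $g$ be sufficiently $C^1$-close to $f$. Then $g$ maps $V$ into itself as a contraction in the coordinate $w$, so a fixed point $O$ attracts all of $V$. Also $g(C)\subset\R^3$ and $\det Dg>\sigma$ on $C$. Let $D\subset\mathbb S^3$ be any non-empty open set. If all its forward iterates lay in $C$, we would have
$$\operatorname{vol}(C)\ge\operatorname{vol}(g^j(D))\ge\sigma^j\operatorname{vol}(D)\qquad\text{for all }j\ge0,$$
which is impossible. Hence the orbit of some point of $D$ enters $V$ and converges to $O$. In particular, $\omega(D,g)$ always contains a fixed point. If moreover $\operatorname{diam}g^j(D)\to0$, then the orbit of every point of $D$ converges to $O$, so $\omega(D,g)=\{O\}$. Therefore $g$ has no contracting non-trivial wandering domain.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B22} P. G. Barrientos, \emph{Historic wandering domains near cycles}, Nonlinearity \textbf{35} (2022), 3191--3208; arXiv:2103.11964.

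\bibitem{Bo16} P. Bohl, \emph{\"Uber die hinsichtlich der unabh\"angigen und abh\"angigen Variabeln periodische Differentialgleichung erster Ordnung}, Acta Math. \textbf{40} (1916), 321--336.

\bibitem{BD99} C. Bonatti and L. J. D\'{\i}az, \emph{Connexions h\'et\'eroclines et g\'en\'ericit\'e d'une infinit\'e de puits et de sources}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999), 135--150.

\bibitem{BD08} C. Bonatti and L. J. D\'{\i}az, \emph{Robust heterodimensional cycles and $C^1$-generic dynamics}, J. Inst. Math. Jussieu \textbf{7} (2008), 469--525.

\bibitem{BDP03} C. Bonatti, L. J. D\'{\i}az and E. R. Pujals, \emph{A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources}, Ann. of Math. (2) \textbf{158} (2003), 355--418.

\bibitem{Bt69} W. M. Boothby, \emph{Transitivity of the automorphisms of certain geometric structures}, Trans. Amer. Math. Soc. \textbf{137} (1969), 93--100.

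\bibitem{CV01} E. Colli and E. Vargas, \emph{Non-trivial wandering domains and homoclinic bifurcations}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 1657--1681.

\bibitem{D32} A. Denjoy, \emph{Sur les courbes d\'efinies par les \'equations diff\'erentielles \`a la surface du tore}, J. Math. Pures Appl. \textbf{11} (1932), 333--375.

\bibitem{DP} L. J. D\'{\i}az and S. A. P\'erez, \emph{H\'enon-like families and blender-horseshoes at non-transverse heterodimensional cycles}, arXiv:1806.06409.

\bibitem{F71} J. Franks, \emph{Necessary conditions for stability of diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{158} (1971), 301--308.

\bibitem{GST08} S. V. Gonchenko, L. P. Shilnikov and D. V. Turaev, \emph{On dynamical properties of multidimensional diffeomorphisms from Newhouse regions. I}, Nonlinearity \textbf{21} (2008), 923--972.

\bibitem{Her79} M. R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{49} (1979), 5--233.

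\bibitem{KH95} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{KNS17} S. Kiriki, Y. Nakano and T. Soma, \emph{Non-trivial wandering domains for heterodimensional cycles}, Nonlinearity \textbf{30} (2017), 3255--3270; arXiv:1610.02734.

\bibitem{KS17} S. Kiriki and T. Soma, \emph{Takens' last problem and existence of non-trivial wandering domains}, Adv. Math. \textbf{306} (2017), 524--588.

\bibitem{Ku97} W. Kulpa, \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly \textbf{104} (1997), 545--550.

\bibitem{Tj01} J. C. Tatjer, \emph{Three-dimensional dissipative diffeomorphisms with homoclinic tangencies}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 249--302.

\end{thebibliography}

\end{document}
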